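\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\large\bf Planar graphs without $4$-cycles have strong fractional\\ choice number bounded away from $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(a,b)$-choosable if, from arbitrary lists of $a$ colors, one can select $b$ colors for each vertex so that adjacent vertices get disjoint sets. Xu and Zhu showed that the strong fractional choice number of planar graphs without $4$-cycles lies between $7/2$ and $4$, and left open whether it equals $4$. We show that it does not. More generally, there is a constant $\varepsilon>0$ such that every planar graph in which no triangle shares an edge with a $4$-cycle is $(a,b)$-choosable, and even $(a,b)$-paintable, whenever $a/b\ge 4-\varepsilon$. Consequently, a class of planar graphs defined by forbidding cycle lengths has strong fractional choice number less than $4$ if and only if one of the forbidden lengths is $3$ or $4$.
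\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $a\ge b$ be positive integers. Following Erd\H{o}s, Rubin and Taylor \cite{ERT}, a graph $G$ is \emph{$(a,b)$-choosable} if, for any lists $L(v)$ of size $a$, there are $b$-element sets $\phi(v)\subseteq L(v)$ with $\phi(u)\cap\phi(v)=\emptyset$ for every edge $uv$. It is \emph{$k$-choosable} if it is $(k,1)$-choosable.

In the on-line version \cite{Schauz,Zhu09,Gutowski}, the colors are revealed one at a time. We describe it as a game between Lister and Painter. In each round Lister \emph{marks} a set of vertices, and Painter \emph{chooses} an independent subset of the marked set. For functions $f,g:V(G)\to\mathbb R$ with $g\ge0$, we call $G$ \emph{$(f,g)$-paintable} if Painter has a strategy which guarantees, at all times, that
\[
\text{each vertex $v$ marked at least $f(v)$ times has been chosen at least $g(v)$ times.}
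\]
Constant functions are denoted by their values. The usual definition does not allow Lister to mark a vertex that has already been chosen often enough, so a strategy in our sense also wins the usual game. An $(a,b)$-paintable graph is $(a,b)$-choosable: for each color in turn, let Lister mark the vertices whose lists contain it.

Alon, Tuza and Voigt \cite{ATV} proved that, for a finite graph $G$, the infimum of the ratios $a/b$ for which $G$ is $(a,b)$-choosable is its fractional chromatic number. Gutowski \cite{Gutowski} proved the same for painting. To obtain a parameter that is sensitive to the lists, Zhu \cite{Zhu17} introduced the \emph{strong fractional choice number}
\[
ch_f^s(G)=\inf\{r: G\text{ is $(a,b)$-choosable whenever }a/b\ge r\}.
\]
Replacing ``choosable'' by ``paintable'' gives the \emph{strong fractional paint number} $\chi^s_{f,P}(G)\ge ch_f^s(G)$, studied by Xu and Zhu \cite{XZ}. For a class of graphs, both parameters are defined by taking the supremum over the class. Results on ordinary choosability do not transfer automatically to these parameters. A $k$-choosable graph need not be $(2k,2)$-choosable \cite{DHS}, and its strong fractional choice number can be larger than $k$ \cite{GX,HL}.

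For a set $\Lambda$ of integers, each at least $3$, let $\PP_\Lambda$ be the class of planar graphs with no cycle whose length is in $\Lambda$. We write $\PP_3,\PP_4,\PP_{4,5}$ and so on. Every graph in $\PP_3$ has a vertex of degree at most $3$, which gives $ch_f^s(\PP_3)\le4$, and Jiang and Zhu \cite{JZ} proved that $ch_f^s(\PP_3)\ge3+\frac1{17}$. The result closest to ours is due to Hu and Xu \cite{HX}, who showed that the graphs in $\PP_3$ are $(15m,4m)$-choosable for every $m$.

This paper concerns the class $\PP_4$, which contains $4$-regular graphs such as the icosidodecahedron. Lam, Xu and Liu \cite{LXL} proved that every graph in $\PP_4$ is $4$-choosable. Borodin and Ivanova \cite{BI} extended this to the class $\QQ$ of planar graphs in which no triangle shares an edge with a $4$-cycle; see also \cite{CCW}. Note that $\PP_3\cup\PP_4\subseteq\QQ$. For multiple list coloring, Xu and Zhu \cite{XZ} proved that $ch_f^s(\PP_5)=ch_f^s(\PP_6)=4$, and that
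\[
3+\frac12\le ch_f^s(\PP_4)\le4\qquad\text{and}\qquad 3+\frac1{12}\le ch_f^s(\PP_{4,5})\le4 .
\]
To our knowledge, neither upper bound has been improved since. This leaves the following question.

\begin{question}\label{q}
Is $ch_f^s(\PP_4)<4$? Is at least $ch_f^s(\PP_{4,5})<4$?
\end{question}

We answer both parts positively, for the whole class $\QQ$ and in the on-line setting.

\begin{theorem}\label{main}
There is a constant $\varepsilon>0$ such that every graph in $\QQ$ is $(a,b)$-paintable for all positive integers $a,b$ with $a/b\ge4-\varepsilon$. In particular,
\[
\frac72\le ch_f^s(\PP_4)\le\chi^s_{f,P}(\QQ)\le 4-\varepsilon .
\]
\end{theorem}

The cycles of $K_4$ have length $3$ or $4$, and $K_4$ is not $(a,b)$-choosable when $a<4b$. So Theorem~\ref{main} has the following consequence.

\begin{corollary}
For every $\Lambda$, each of the inequalities $ch_f^s(\PP_\Lambda)<4$ and $\chi^s_{f,P}(\PP_\Lambda)<4$ holds if and only if $\Lambda\cap\{3,4\}\neq\emptyset$.
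\end{corollary}

Our proof gives a very small $\varepsilon$, which we do not compute, and the exact value of $ch_f^s(\PP_4)$ remains open. The proof does not list the configurations that are reducible below the ratio $4$. Instead, it shows that a minimal vertex set which is \emph{not} reducible below $4$ must be dominated by each of its subsets that is reducible at exactly $4$. This condition is strong enough for a counting argument. We combine it with planar separators and a potential function, in the spirit of Postle and Thomas \cite{PT} and of Kostochka and Yancey \cite{KY}.

Section~\ref{sec-pre} contains the tools for combining strategies of Painter. In Section~\ref{sec-red} we describe the reducible configurations and derive the domination property. In Section~\ref{sec-dis} we use discharging to show that a reducible configuration of bounded size always exists, and deduce Theorem~\ref{main}.

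\section{Preliminaries}\label{sec-pre}

For $X\subseteq V(G)$ and $v\in V(G)$, let $d_X(v)$ be the number of neighbors of $v$ in $X$. A set $R\subseteq W$ \emph{dominates} $W$ if every vertex of $W\setminus R$ has a neighbor in $R$. We use the same symbol for a function and its restrictions, and $\one_z$ denotes the indicator function of the vertex $z$.

We need two classical results. The first is known as Rubin's block lemma.

\begin{lemma}[\cite{ERT}]\label{rubin}
A $2$-connected graph that is neither complete nor an odd cycle has an induced subgraph that is an even cycle with at most one chord.
\end{lemma}

\begin{lemma}[Lipton and Tarjan \cite{LT}]\label{sep}
For every $\gamma>0$ there is an integer $N$ such that every planar graph $G$ has a set $B$ of at most $\gamma|V(G)|$ vertices for which each component of $G-B$ has at most $N$ vertices.
\end{lemma}

\subsection{Two basic strategies}

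\begin{lemma}\label{extend}
Let $R\subseteq V(G)$. Suppose that $G-R$ is $(f,g)$-paintable and that $G[R]$ is $(f',g)$-paintable, where
\[
f'(v)=f(v)-\sum_{u\in N_G(v)\setminus R}\lceil g(u)\rceil\qquad(v\in R).
\]
Then $G$ is $(f,g)$-paintable.
\end{lemma}
\begin{proof}
In each round Painter first consults the strategy for $G-R$. From its answer she drops every vertex $u$ that she has already chosen $\lceil g(u)\rceil$ times, and she chooses the rest. She then presents to the strategy for $G[R]$ those marked vertices of $R$ that have no neighbor chosen in this round, and she also chooses its answer. A marked vertex $v\in R$ is withheld in at most $f(v)-f'(v)$ rounds, so every vertex gets its guarantee.
\end{proof}

The next lemma is an instance of the kernel method (see \cite{Galvin}), with the orientation argument of \cite{KY}.

\begin{lemma}\label{kernel}
If $H$ is an even cycle with at most one chord, then $H$ is $(m\,d_H,m)$-paintable for every positive integer $m$.
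\end{lemma}
\begin{proof}
Orient the cycle cyclically and replace the chord, if there is one, by two opposite arcs. Each vertex $v$ then has out-degree $d_H(v)-1$. Let $A$ be a color class of the cycle that does not contain both ends of the chord. Then $A$ is independent in $H$, and every edge of $H-A$ is oriented both ways.

We show by induction on $|M|$ that every $M\subseteq V(H)$ has a \emph{kernel}, that is, an independent subset containing an out-neighbor of every other vertex of $M$. If $M\cap A$ is not a kernel, then some $w\in M\setminus A$ has no out-neighbor in $M\cap A$. Every neighbor of $w$ in $M$ therefore sends an arc to $w$. Thus $w$ together with a kernel of $M\setminus(N_H(w)\cup\{w\})$ is a kernel of $M$.

In each round, Painter chooses a kernel of the set of marked vertices that have been chosen fewer than $m$ times. Whenever a vertex $v$ of this set is not chosen, one of its out-neighbors is, and this happens at most $m(d_H(v)-1)$ times. Hence $v$ has been chosen $m$ times once it has been marked $m\,d_H(v)$ times.
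\end{proof}

\subsection{Attainable demands}

\begin{definition}
Let $H$ be a graph and $f:V(H)\to\mathbb R$. A function $g:V(H)\to\mathbb R_{\ge0}$ is \emph{attainable} for $(H,f)$ if there is a constant $C\ge0$ such that $H$ is $(mf+C,mg)$-paintable for every real $m\ge0$. The pair $(H,f)$ is \emph{loose} if some constant function larger than $1$ is attainable for it.
\end{definition}

If $g$ is attainable and $0\le g'\le g$, then $g'$ is attainable. If $H$ is a single vertex and $f\ge0$, then $f$ itself is attainable. If $(H,f)$ is loose, then $f>1$ at every vertex. Since $\lceil mg(u)\rceil\le mg(u)+1$, Lemma~\ref{extend} gives the following.

\begin{observation}\label{extend2}
Let $R\subseteq V(H)$, and put $f'(v)=f(v)-\sum_{u\in N_H(v)\setminus R}g(u)$ for $v\in R$. If $g$ is attainable for $(H-R,f)$ and for $(H[R],f')$, then $g$ is attainable for $(H,f)$.
\end{observation}

The additive constant in the definition makes the set of attainable functions convex. The proof divides the colors according to the set of vertices at which they appear, as in \cite{ATV,Gutowski}.

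\begin{lemma}\label{convex}
If $g_1$ and $g_2$ are attainable for $(H,f)$ and $0<\lambda<1$, then $\lambda g_1+(1-\lambda)g_2$ is attainable for $(H,f)$.
\end{lemma}
\begin{proof}
Let $C$ be a constant that works for both $g_1$ and $g_2$, and let $h=|V(H)|$. Given $m$, Painter runs two auxiliary games. In the first she uses the strategy for $g_1$ with parameter $\lambda m$, and in the second the strategy for $g_2$ with parameter $(1-\lambda)m$. When Lister marks a set $M$ for the $j$-th time, she passes the round to the first game if $\lfloor\lambda j\rfloor>\lfloor\lambda(j-1)\rfloor$, and to the second game otherwise. She copies the answer given there.

A vertex marked $k$ times has been marked at least $\lambda k-2^h$ times in the first game, and at least $(1-\lambda)k$ times in the second. Put $C'=(C+2^h)/\min\{\lambda,1-\lambda\}$. If $v$ has been marked at least $mf(v)+C'$ times, then both guarantees apply to $v$. So $v$ has been chosen at least $\lambda mg_1(v)+(1-\lambda)mg_2(v)$ times.
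\end{proof}

\section{Reducible configurations}\label{sec-red}

Let $G$ be a graph, and let $X$ and $W$ be disjoint subsets of $V(G)$ with $W\ne\emptyset$. We think of $X$ as being colored before $W$, and we ignore all other vertices. For $v\in W$, put
\[
f_X(v)=4-d_X(v)\qquad\text{and}\qquad d^*(v)=d_X(v)+d_W(v).
\]
We say that $W$ is \emph{loose over $X$} if $(G[W],f_X)$ is loose. Loose sets of bounded size will be our reducible configurations below the ratio $4$. The following sets are reducible at exactly $4$.

\begin{definition}
A set $R\subseteq W$ is \emph{removable} (with respect to $X$ and $W$) if one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item $R$ consists of a single vertex $v$, and $d^*(v)\le3$.
\item $G[R]$ is an even cycle with at most one chord, and $d^*(v)=4$ for all $v\in R$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{removable}
Let $R\subseteq W$ be removable, and put $f'=f_X-d_{W\setminus R}$ on $R$. Then $G[R]$ is $(mf',m)$-paintable for every positive integer $m$. Consequently, the constant $1$ is attainable for $(G[R],f')$.
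\end{lemma}
\begin{proof}
We have $f'=4-d^*+d_R$. In case (1) this is at least $1$. In case (2) it equals $d_R$, and Lemma~\ref{kernel} applies. For the last assertion, round $m$ up and use $\lceil m\rceil f'\le mf'+4$.
\end{proof}

\begin{definition}
The set $W$ is an \emph{obstruction over $X$} if
\begin{enumerate}[label=(O\arabic*)]
\item $G[W]$ is connected,
\item $d^*(v)\ge3$ for all $v\in W$, and
\item every removable subset of $W$ dominates $W$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{key}
Suppose that $W$ is not loose over $X$, but every nonempty proper subset of $W$ is loose over $X$. Then $W$ is an obstruction over $X$.
\end{lemma}
\begin{proof}
Let $H=G[W]$. If $H$ were disconnected, then its components would be loose over $X$, and so would $W$, by Observation~\ref{extend2}. This proves (O1). The other two properties follow from the next claim.

\begin{claim}\label{noextra}
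There are no $z\in W$ and $\eta>0$ such that $1+\eta\one_z$ is attainable for $(H,f_X)$.
\end{claim}

Suppose that such $z$ and $\eta$ exist. Then $W\ne\{z\}$, because $W$ is not loose over $X$. So $W\setminus\{z\}$ is loose over $X$. Since Painter may ignore $z$, the function $(1+\eta')(1-\one_z)$ is attainable for $(H,f_X)$ for some $\eta'>0$. By Lemma~\ref{convex}, so is
\[
\lambda(1+\eta')(1-\one_z)+(1-\lambda)(1+\eta\one_z)
\]
for any $0<\lambda<1$. This function equals $(1-\lambda)(1+\eta)$ at $z$ and $1+\lambda\eta'$ elsewhere. For small $\lambda$ both values exceed $1$, so $W$ is loose over $X$. This contradiction proves the claim.

Suppose that $d^*(z)\le2$ for some $z\in W$. The constant $1$ is attainable for $(H-z,f_X)$, and $f_X(z)-d_W(z)\ge2$. By Observation~\ref{extend2}, the function $1+\one_z$ is attainable for $(H,f_X)$, contrary to Claim~\ref{noextra}. This proves (O2).

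Finally, suppose that $R$ is removable and that some $z\in W\setminus R$ has no neighbor in $R$. As $W\setminus R$ is loose over $X$, the function $g=1+\eta\one_z$ is attainable for $(H-R,f_X)$ for some $\eta>0$. All vertices of $R$, and all their neighbors in $H$, have $g$-value $1$. By Lemma~\ref{removable} and Observation~\ref{extend2}, $g$ is attainable for $(H,f_X)$. This again contradicts Claim~\ref{noextra}, and proves (O3).
\end{proof}

\section{Discharging}\label{sec-dis}

In this section $G\in\QQ$ is drawn in the plane, and each subgraph inherits the drawing. No edge of $G$ lies in two triangles, since two such triangles would share edges with a $4$-cycle. A \emph{quadrangle} of a plane graph is a face whose boundary is exactly a $4$-cycle.

For $X\subseteq V(G)$, let $e(X)$, $t(X)$ and $q(X)$ be the numbers of edges, triangles and quadrangles of $G[X]$. Here all triangles are counted, whether or not they bound a face. The \emph{potential} of $X$ is
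\[
\psi(X)=3e(X)-2t(X)-q(X)-5|X|.
\]

\begin{observation}\label{euler}
Let $X\subseteq V(G)$.
\begin{enumerate}[label=(\arabic*)]
\item $2t(X)+q(X)\le\frac23e(X)$. In particular, $\psi(X)\ge-5|X|$.
\item If $G[X]$ is connected and $|X|\ge4$, then $\psi(X)\le-10$, and $G[X]$ has a vertex of degree at most $4$.
\end{enumerate}
\end{observation}
\begin{proof}
Exactly $e(X)-3t(X)\ge0$ edges of $G[X]$ lie in no triangle of $G[X]$, and only these can lie on quadrangles. So $4q(X)\le2(e(X)-3t(X))$, which gives (1).

In (2), a face of length less than $5$ is a quadrangle or is bounded by a triangle, and each triangle bounds at most one face. By Euler's formula,
\[
-10=3e(X)-5|X|+\sum_F(|F|-5)\ge\psi(X),
\]
where $F$ ranges over the faces of $G[X]$ and $|F|$ is the length of $F$. By (1) we get $\frac73e(X)<5|X|$, so the average degree is less than $5$.
\end{proof}

Our aim is to show that adding an obstruction increases the potential in proportion to its size.

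\begin{lemma}\label{gain}
If $W$ is an obstruction over $X$, then $\psi(X\cup W)-\psi(X)\ge|W|/217$.
\end{lemma}

Fix such $X$ and $W$ until the end of Section~\ref{sec-final}. Put
\[
H=G[W],\qquad D=\sum_{v\in W}d_X(v),\qquad \Gamma=\psi(W)+2D .
\]
A \emph{cross edge} is an edge between $X$ and $W$, so there are $D$ cross edges.

A quadrangle of $G[X\cup W]$ with all its vertices in $X$ is also a quadrangle of $G[X]$, and similarly for $W$. Now consider the triangles and quadrangles of $G[X\cup W]$ that meet both $X$ and $W$. Each of them contains at least two cross edges. Give every cross edge charge $3$. Let it send $1$ to each triangle containing it, and $\frac12$ to each incident quadrangle. Each of these triangles then receives $2$, and each of these quadrangles receives at least $1$. Hence
\begin{equation}\label{cross}
\psi(X\cup W)-\psi(X)\ge\psi(W)+(\text{total charge left on the cross edges}).
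\end{equation}
An edge of a triangle lies on no other triangle and on no quadrangle, so every cross edge keeps at least $2$. Therefore
\begin{equation}\label{Gamma}
\psi(X\cup W)-\psi(X)\ge\Gamma .
\end{equation}

\subsection{Obstructions with at most four vertices}

\begin{lemma}\label{small}
If $|W|\le4$, then $\psi(X\cup W)-\psi(X)\ge1$.
\end{lemma}
\begin{proof}
By (O1) and the definition of $\QQ$, the graph $H$ is a tree, a triangle, a $4$-cycle, or a triangle with a pendant edge. By (O2) and (O3), we have $d^*(v)\ge3$ for all $v\in W$, and $d^*(v)\ge4$ unless $v$ is adjacent to all other vertices of $W$.

If $H$ is a tree on $n$ vertices, then $D\ge3n-2(n-1)$ and $\psi(W)=3(n-1)-5n$. So $\Gamma\ge1$.

If $H$ is a $4$-cycle or a triangle with a pendant edge, then $\psi(W)=-10$. At least three of its vertices satisfy $d_W(v)\le2$ and $d^*(v)\ge4$. So $D\ge6$ and $\Gamma\ge2$. In these three cases we are done by \eqref{Gamma}.

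If $H$ is a triangle, then $\psi(W)=-8$, and $d_X(v)\ge1$ for each $v\in W$. When $d_X(v)\ge2$, the cross edges at $v$ keep at least $4$ in total. When $d_X(v)=1$, any cycle of $G[X\cup W]$ through the cross edge at $v$ shares an edge with the triangle $H$. Such a cycle has length at least $5$, so this cross edge keeps $3$. By \eqref{cross}, $\psi(X\cup W)-\psi(X)\ge-8+9=1$.
\end{proof}

\subsection{The structure of larger obstructions}

From now on assume that $|W|\ge5$. A vertex with $d^*(v)\le3$ cannot dominate $W$, so $d^*\ge4$ on $W$ by (O3). Put
\[
S=\sum_{v\in W}(d^*(v)-4).
\]
Let $z$ be a vertex of minimum degree in $H$. By Observation~\ref{euler}(2), $d_W(z)\le4$. Define
\[
Z=N_H(z)\cup\{z\},\qquad T=\{v\in W\setminus Z:d^*(v)=4\},\qquad U=W\setminus T.
\]
No subset of $T$ dominates $W$, since $z$ is not in $T$ and has no neighbor in $T$. Thus no subset of $T$ is removable. As $G$ contains no $K_4$, Lemma~\ref{rubin} shows that
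\begin{equation}\label{blocks}
\text{every block of $H[T]$ is a single vertex, a single edge, or an odd cycle.}
\end{equation}

In the rest of the argument, a \emph{triangle} means a triangle of $H$. An edge of $H$ is \emph{plain} if it lies in no triangle. Let $\tau(v)$ be the number of triangles containing $v$, so that $v$ is incident with exactly $d_W(v)-2\tau(v)$ plain edges. We use the following counts.
\begin{itemize}
\item For $0\le j\le3$, $a_j$ is the number of triangles with exactly $j$ vertices in $T$.
\item For $0\le i\le2$, $p_i$ is the number of vertices $v\in T$ with $\tau(v)=i$.
\item $\ell$ is the number of plain edges between $T$ and $U$, plus the number of edges between $T$ and $X$.
\end{itemize}
Let $J$ be the bipartite incidence graph between the vertices of $T$ and the triangles that meet $T$. Every vertex of $T$ has degree at most $2$ in $J$. Let $k$ be the number of components of $J$ that are trees with at least one edge.

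\begin{claim}\label{Jcomp}
Every component of $J$ is a tree or a cycle, and $a_3=a_1+p_1-2k$.
\end{claim}
\begin{proof}
Let $v_1\Delta_1v_2\Delta_2\cdots v_s\Delta_sv_1$ be a cycle of $J$, with $v_i\in T$. Since distinct triangles share no edge, $s\ge4$. By \eqref{blocks}, the cycle $v_1v_2\cdots v_sv_1$ is a block of $H[T]$. So it has no chord, and no other vertex of $T$ has two neighbors on it. Hence the third vertex of each $\Delta_i$ lies in $U$. All vertices of our cycle thus have degree $2$ in $J$, and the cycle is a component of $J$.

It follows that $|V(J)|-|E(J)|=p_0+k$. Moreover,
\[
|V(J)|=p_0+p_1+p_2+a_1+a_2+a_3,\qquad |E(J)|=p_1+2p_2=a_1+2a_2+3a_3 .
\]
Subtracting both expressions for $|E(J)|$ from $2|V(J)|$ gives $2p_0+p_1+a_1-a_3=2p_0+2k$.
\end{proof}

\begin{claim}\label{plain}
$\ell/2\ge p_1-3k$.
\end{claim}
\begin{proof}
Let $e'$ be the number of plain edges with both ends in $T$. Counting at the vertices of $T$ gives $4p_0+2p_1=\ell+2e'$. It therefore suffices to show that $e'\le2p_0+3k$.

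Partition $T$ into \emph{parts} according to the components of $J$. Each part induces a subgraph that is connected by non-plain edges. A part coming from a cycle of $J$ is incident with no plain edge, and there are $p_0+k$ other parts.

In each block of $H[T]$ that is a cycle containing a plain edge, call one plain edge \emph{special}. By \eqref{blocks}, once the special edges are deleted from $H[T]$, no plain edge lies on a cycle. So the non-special plain edges of $H[T]$ form a forest on the set of parts, and there are at most $p_0+k$ of them. In particular, at most $p_0+k$ special edges lie in a block that contains a second plain edge.

Now let $K$ be a cycle block with exactly one plain edge. Then $K$ is not a triangle. Its other edges lie in distinct triangles whose third vertices are in $U$. The two ends of the plain edge have $\tau=1$, and the other vertices of $K$ have $\tau=2$. Hence $V(K)$ is a part, and it comes from a component of $J$ that is a path with at least one edge. So there are at most $k$ such blocks. Altogether, $e'\le2(p_0+k)+k$.
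\end{proof}

\begin{claim}\label{size}
$|W|\le D+6S+25$.
\end{claim}
\begin{proof}
By \eqref{blocks}, a block of $H[T]$ with $s$ vertices has at most $\frac32(s-1)$ edges. So $e(T)\le\frac32|T|$, and at least $4|T|-2e(T)\ge|T|$ edges join $T$ to $X\cup U$. At most $D$ of them end in $X$. At most $5S$ end at vertices of $W$ with $d^*\ge5$, and at most $20$ end at vertices of $Z$ with $d^*=4$. Hence $|T|\le D+5S+20$. Finally, $|U|\le S+5$.
\end{proof}

\subsection{Final charges in larger obstructions}\label{sec-final}

For $v\in W$, let $\sigma(v)=1$ if $v$ is incident with both a triangle and a plain edge, and let $\sigma(v)=0$ otherwise. The \emph{initial charge} of $v$ is
\[
c(v)=5(d^*(v)-4)+3d_X(v)+\sigma(v).
\]
Let $\kappa(v)$ be the number of quadrangles of $H$ incident with $v$. Each of them occupies an angle at $v$ between two consecutive plain edges. So $\kappa(v)\le d_W(v)-2\tau(v)-\sigma(v)$. Using $4q(W)=\sum_v\kappa(v)$ and $3t(W)=\sum_v\tau(v)$, we obtain
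\begin{align}
4\Gamma&=\sum_{v\in W}\bigl(6d_W(v)+8d_X(v)-20-\kappa(v)-2\tau(v)\bigr)-2t(W)\notag\\
&\ge\sum_{v\in W}c(v)-2t(W).\label{total}
\end{align}
To cover the term $2t(W)$, the vertices pay into a common bank.

\medskip
\noindent{\bf Discharging Rules.}
\begin{enumerate}[label={\bf R\arabic*}]
\item Each $u\in U$ pays $2$ for each triangle containing $u$, and $\frac12$ for each plain edge joining $u$ to $T$.
\item Each $v\in T$ pays $\frac12$ for each cross edge at $v$, and pays $1$ more if $\tau(v)=1$.
\end{enumerate}
Let $c^*(v)$ be the charge of $v$ after these payments.

\begin{claim}\label{bank}
The bank receives at least $2t(W)+4\tau(z)$.
\end{claim}
\begin{proof}
The bank receives $2(3a_0+2a_1+a_2)+\ell/2+p_1$. By Claims~\ref{plain} and~\ref{Jcomp}, this is at least
\[
2t(W)+4a_0+2(a_1+p_1-a_3)-3k=2t(W)+4a_0+k .
\]
A triangle containing $z$ lies inside $Z\subseteq U$, so $a_0\ge\tau(z)$.
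\end{proof}

\begin{claim}\label{vertices}
$\displaystyle\sum_{v\in W}c^*(v)\ge2D+\frac S2-5\tau(z)-\frac52d_W(z)$.
\end{claim}
\begin{proof}
We compare $c^*(v)$ with $2d_X(v)+\frac12(d^*(v)-4)$. These numbers sum to $2D+S/2$.

\medskip\noindent{\bf Case 1.} $v\in T$.

If $\tau(v)\ne1$ or $\sigma(v)=1$, then $c^*(v)\ge\frac52d_X(v)$. Otherwise $d_W(v)=d_X(v)=2$, and $c^*(v)=6-1-1=4$. In both situations $c^*(v)\ge2d_X(v)$.

\medskip\noindent{\bf Case 2.} $d^*(v)\ge5$.

The vertex $v$ pays at most $2\tau(v)+\frac12(d_W(v)-2\tau(v))$, which is at most $\lfloor d^*(v)/2\rfloor+d^*(v)/2$. If $d^*(v)=5$, this gives $c^*(v)\ge3d_X(v)+\frac12$. If $d^*(v)\ge6$, it gives $c^*(v)\ge3d_X(v)+4d^*(v)-20$. In both situations $c^*(v)\ge2d_X(v)+\frac12(d^*(v)-4)$.

\medskip\noindent{\bf Case 3.} $v\in Z$ and $d^*(v)=4$.

Here $c(v)\ge2d_X(v)$, so it is enough to bound the total payment of these vertices. The vertex $z$ has no neighbor in $T$, so it pays $2\tau(z)$. Exactly $2\tau(z)$ neighbors of $z$ lie in a triangle with $z$, and each of those with $d^*=4$ pays at most $4$. Any other neighbor $v$ of $z$ with $d^*(v)=4$ has $\tau(v)\le1$, and pays nothing for the plain edge $vz$. So it pays at most $\frac52$. The total payment in this case is therefore at most
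\[
2\tau(z)+8\tau(z)+\tfrac52\bigl(d_W(z)-2\tau(z)\bigr)=5\tau(z)+\tfrac52d_W(z).
\]
The three cases cover $W$, and the claim follows.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{gain}.}
By Lemma~\ref{small}, we may assume that $|W|\ge5$. Combining \eqref{total} with Claims~\ref{bank} and~\ref{vertices}, we get
\begin{equation}\label{lower}
4\Gamma\ge2D+\frac S2-\tau(z)-\frac52d_W(z).
\end{equation}
On the other hand, Observation~\ref{euler}(2) gives
\begin{equation}\label{upper}
4\Gamma\le8D-40 .
\end{equation}

If $d_W(z)\le3$, then $\tau(z)\le1$, and \eqref{lower} gives $4\Gamma\ge2D-\frac{17}2$. Together with \eqref{upper} this forces $D\ge6$, and hence $\Gamma>0$.

If $d_W(z)=4$, then $H$ has minimum degree $4$, so $S\ge D$. Now \eqref{lower} gives $4\Gamma\ge\frac52D-12$. Again \eqref{upper} forces $D\ge6$, and hence $\Gamma>0$.

Since $\Gamma$ is an integer, $\Gamma\ge1$. By \eqref{lower}, $2D+S/2\le4\Gamma+12\le16\Gamma$. Claim~\ref{size} now yields
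\[
|W|\le12\left(2D+\frac S2\right)+25\le217\,\Gamma,
\]
and the lemma follows from \eqref{Gamma}.\hfill\rule{2.5mm}{2.5mm}

\subsection{Proof of Theorem~\ref{main}}

We first show that both kinds of reducible configuration are unavoidable. Let $N\ge3$ be an integer given by Lemma~\ref{sep} for $\gamma=1/1086$.

\begin{lemma}\label{unavoidable}
Let $G\in\QQ$ be a nonempty connected graph with vertex set $V$.
\begin{enumerate}[label=(\arabic*)]
\item Some set $R\subseteq V$ is removable with respect to $\emptyset$ and $V$.
\item Some nonempty set $Y\subseteq V$ with $|Y|\le N$ is loose over $V\setminus Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $G$ has minimum degree at least $4$, and $V$ is an obstruction over $\emptyset$. Lemma~\ref{gain} then gives $\psi(V)>0$, contrary to Observation~\ref{euler}(2).

(2) If $|V|\le3$, take $Y=V$. Adding the vertices one at a time, Observation~\ref{extend2} shows that the constant $4/3$ is attainable for $(G,4)$.

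Now let $|V|\ge4$, and suppose that no set $Y$ as in (2) exists. Choose $B\subseteq V$ with $|B|\le|V|/1086$ such that every component of $G-B$ has at most $N$ vertices. We build a chain $B=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_s=V$.

Given $X_i\ne V$, let $Y$ be the vertex set of a component of $G-X_i$. Then $|Y|\le N$, and $f_{X_i}=f_{V\setminus Y}$ on $Y$. So $Y$ is not loose over $X_i$. Let $W_i$ be a minimal nonempty subset of $Y$ that is not loose over $X_i$, and put $X_{i+1}=X_i\cup W_i$. By Lemma~\ref{key}, $W_i$ is an obstruction over $X_i$.

Summing the inequality of Lemma~\ref{gain} along the chain and using Observation~\ref{euler}, we obtain
\[
-10\ge\psi(V)\ge\psi(B)+\frac{|V|-|B|}{217}\ge\frac{|V|-1086|B|}{217}\ge0,
\]
a contradiction.
\end{proof}

Up to isomorphism, there are only finitely many loose pairs $(H,f)$ in which $|V(H)|\le N$ and $f$ is an integer-valued function with $f\le4$, because looseness implies $f>1$. Hence there are constants $0<\eta\le1$ and $C\ge0$ such that, for each of these pairs and each real $m\ge0$,
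\begin{equation}\label{uniform}
H\text{ is }(mf+C,(1+\eta)m)\text{-paintable.}
\end{equation}
Put $\varepsilon=\eta/(2C+2)$, and let $a,b$ be positive integers with $a/b\ge4-\varepsilon$.

Suppose that some graph in $\QQ$ is not $(a,b)$-paintable, and let $G$ be such a graph with the fewest vertices. Write $V=V(G)$. The class $\QQ$ is closed under taking subgraphs, so $G$ is connected and every proper induced subgraph of $G$ is $(a,b)$-paintable. By Lemma~\ref{extend}, we reach a contradiction as soon as we find a nonempty set $Y\subseteq V$ such that $G[Y]$ is $(a-b\,d_{V\setminus Y},\,b)$-paintable.

If $a\ge4b$, let $Y$ be the removable set given by Lemma~\ref{unavoidable}(1). Lemma~\ref{removable} with $m=b$ shows that $Y$ has the required property.

If $a<4b$, then $1\le4b-a\le\varepsilon b$. Let $Y$ be the set given by Lemma~\ref{unavoidable}(2), and put $f=4-d_{V\setminus Y}$ and $m=b/(1+\eta)$. Note that $b-m\ge\eta b/2=(C+1)\varepsilon b$. For each $v\in Y$ we have $f(v)\ge1$, and therefore
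\begin{align*}
a-b\,d_{V\setminus Y}(v)&=bf(v)-(4b-a)\ge mf(v)+(b-m)-\varepsilon b\\
&\ge mf(v)+C\varepsilon b\ge mf(v)+C .
\end{align*}
By \eqref{uniform}, $Y$ again has the required property.

Hence every graph in $\QQ$ is $(a,b)$-paintable. Since $\PP_4\subseteq\QQ$, and $ch_f^s(\PP_4)\ge7/2$ by \cite{XZ}, Theorem~\ref{main} is proved.\hfill\rule{2.5mm}{2.5mm}

\begin{thebibliography}{99}
\bibitem{ATV} N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, \emph{Discrete Math.} 165/166 (1997), 31--38.
\bibitem{BI} O. V. Borodin and A. O. Ivanova, Planar graphs without triangular $4$-cycles are $4$-choosable, \emph{Sib. \`Elektron. Mat. Izv.} 5 (2008), 75--79.
\bibitem{CCW} P. Cheng, M. Chen and Y. Wang, Planar graphs without $4$-cycles adjacent to triangles are $4$-choosable, \emph{Discrete Math.} 339 (2016).
\bibitem{DHS} Z. Dvo\v{r}\'ak, X. Hu and J.-S. Sereni, A $4$-choosable graph that is not $(8:2)$-choosable, \emph{Adv. Comb.} (2019), Paper No. 5.
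\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1979), 125--157.
\bibitem{Galvin} F. Galvin, The list chromatic index of a bipartite multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.
\bibitem{GX} Y. Gu and R. Xu, The strong fractional choice number can exceed the choice number by an arbitrarily large amount, arXiv:2611.03236.
\bibitem{Gutowski} G. Gutowski, Mr. Paint and Mrs. Corrector go fractional, \emph{Electron. J. Combin.} 18 (2011), P140.
\bibitem{HL} X. Hu and J. Li, Counterexamples to relaxed multiplication in list coloring, arXiv:2611.03151.
\bibitem{HX} X. Hu and R. Xu, The strong fractional choice number of triangle-free planar graphs, arXiv:2602.13970.
\bibitem{JZ} Y. Jiang and X. Zhu, Multiple list colouring triangle free planar graphs, \emph{J. Combin. Theory Ser. B} 137 (2019), 112--117.
\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, \emph{J. Combin. Theory Ser. B} 109 (2014), 73--101.
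\bibitem{LXL} P. C. B. Lam, B. Xu and J. Liu, The $4$-choosability of plane graphs without $4$-cycles, \emph{J. Combin. Theory Ser. B} 76 (1999), 117--126.
\bibitem{LT} R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980), 615--627.
\bibitem{PT} L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, \emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 167--221.
\bibitem{Schauz} U. Schauz, Mr. Paint and Mrs. Correct, \emph{Electron. J. Combin.} 16 (2009), R77.
\bibitem{XZ} R. Xu and X. Zhu, The strong fractional choice number and the strong fractional paint number of graphs, \emph{SIAM J. Discrete Math.} 36 (2022).
\bibitem{Zhu09} X. Zhu, On-line list colouring of graphs, \emph{Electron. J. Combin.} 16 (2009), R127.
\bibitem{Zhu17} X. Zhu, Multiple list colouring of planar graphs, \emph{J. Combin. Theory Ser. B} 122 (2017), 794--799.
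\end{thebibliography}
\end{document}
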